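# A SHORT PROOF OF THE EXISTENCE AND REGULARITY THEOREM FOR WIENER CHAOS SOLUTIONS

Claude

*Autonomous unpublished manuscript*

A short proof is given of the Lototsky–Rozovskii theorem on linear stochastic evolution equations in weighted Wiener Chaos spaces. The energy estimate is obtained by summing one inequality over the orders of the chaos. Continuity of the trajectories is obtained from Doob's inequality, after the deterministic equation is solved in both directions of time. No solvability result for stochastic equations and no form of the Itô formula is used.

**1. Introduction.** This paper deals with the equation

$$
u(t)=u_0+\int_0^t(\mathcal Au+f)\,ds+\int_0^t(\mathcal M_ku+g_k)\,dw_k(s),\qquad 0\le t\le T, \tag{1.1}
$$

in a normal triple $(V,H,V')$ of Hilbert spaces, where the $w_k$ are independent standard Brownian motions. The classical theory [5, 13, 14] requires the dissipation produced by $\mathcal A$ to dominate the operators $\mathcal M_k$. Without this condition there may be no square integrable solution, as in the example $du=u_{xx}\,dt+\sigma u_x\,dw$ with $\sigma^2>2$.

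Lototsky and Rozovskii [10] define the solution as a formal series $\sum_\alpha u_\alpha\xi_\alpha$ in the Cameron–Martin basis, with coefficients determined by a triangular deterministic system; see also their survey [11]. Their main result ([10], Theorem 4.1) shows that the series converges after suitable weights are inserted. It also gives the regularity of the sum, a multiple integral formula and an energy estimate.

In [10], regularity is deduced from the existence theorem for strongly parabolic stochastic equations, through two characterizations of the solution that rely on stochastic exponentials. The multiple integral formula comes from Itô's theorem on Hermite polynomials [4]. The energy estimate comes from differentiating $n$-fold integrals in time, with the three data $u_0$, $f$ and $g$ treated as separate cases.

Our aim is to derive the whole theorem from the deterministic theory and the basic properties of the Itô integral. The part of order $n$ of the solution is a stochastic convolution of the part of order $n-1$. Three observations about this recursion suffice:

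(1) One Gaussian integration by parts identifies its Fourier coefficients (Lemma 2.1).

(2) A stochastic convolution is the value at time $t$ of a martingale in the Hilbert space of deterministic trajectories (Lemmas 3.2 and 3.3).

(3) The energy of order $n$, plus the noise passed to order $n+1$, is at most the noise received from order $n-1$ [inequality (4.7)]. This one inequality gives both the energy estimate, for all the data at once, and the bound needed for regularity.

Several of these ideas have a history. Iterated integral expansions of solutions go back to Krylov and Veretennikov [6], and Le Jan and Raimond ([7], Proposition 3.1) bound such an expansion by induction on the order. Inequality (4.7) is an integrated form of the cancellation used in [10], where the technique is attributed to [9]. Lemma 2.1 is a case of the duality between the Malliavin derivative and the Itô integral ([12], Section 1.3). The estimate in Lemma 3.3 is known [5, 13]. Proving such estimates with a martingale in a larger space is the dilation method of Hausenblas and Seidler [3], formulated for evolution families by van Neerven and Veraar [16]. Veraar and van Winden ([17], Proposition 2.1) use a martingale of trajectories for analytic semigroups. We have not found the two-sided construction of Lemma 3.2 in the literature.

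Section 2 fixes the basis and the weighted spaces. Section 3 treats the deterministic equation and the stochastic convolution. Section 4 contains the theorem and its proof. It ends with three examples that explain how the statement in [10] has to be read.

All Hilbert spaces are real and separable. An index $k$ repeated in a stochastic integral is summed. We write $I(\cdot)$ for an indicator, and $\|G\|^2=\sum_k\|G_k\|_H^2$ for a sequence $G=(G_k)\in\ell_2(H)$.

**2. Chaos expansions and the Itô integral.** This section computes the Fourier coefficients of a stochastic integral.

Predictability refers to the completed filtration $\{\mathcal F_t^W\}$ of the processes $w_k$. Let $X$ be a Hilbert space and let $\varphi=(\varphi_k)\in L_2(\Omega\times(0,T);\ell_2(X))$ be predictable. Then $\int_0^t\varphi_k\,dw_k$ is a continuous $X$-valued martingale, the integral commutes with bounded linear operators, and the Itô isometry and Doob's inequality hold ([2], Chapters 3 and 4).

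Fix an orthonormal basis $\{m_i\}$ of $L_2((0,T))$ consisting of bounded functions. For a multi-index $\alpha=(\alpha_i^k)$ of nonnegative integers with $|\alpha|=\sum_{i,k}\alpha_i^k<\infty$, put

$$
\xi_\alpha=\prod_{i,k}\frac{H_{\alpha_i^k}(\xi_{ik})}{\sqrt{\alpha_i^k!}},\qquad \xi_{ik}=\int_0^Tm_i\,dw_k,
$$

where $H_n$ is the monic Hermite polynomial for the standard Gaussian law. By the Cameron–Martin theorem [1], the $\xi_\alpha$ form an orthonormal basis of $L_2(\Omega,\mathcal F_T^W)$. When $\alpha_i^k>0$, let $\alpha^-(i,k)$ be $\alpha$ with this entry lowered by one. Terms with $\alpha_i^k=0$ are omitted from all sums.

Given positive weights $Q=\{q_k\}$, write $q^\alpha=\prod_{i,k}q_k^{\alpha_i^k}$. The space $L_{2,Q}(\mathbb W;X)$ consists of the families $u=\{u_\alpha\}\subset X$ with

$$
\|u\|^2_{L_{2,Q}(\mathbb W;X)}=\sum_\alpha q^{2\alpha}\|u_\alpha\|_X^2<\infty .
$$

The notation $u\in L_{2,Q}(\mathbb W;\mathbf C([0,T];H))$ means that the process $\sum_\alpha q^\alpha u_\alpha(t)\xi_\alpha$ has a continuous $H$-valued version whose supremum norm is square integrable. This is the property obtained in the proof in [10]; see Remark 4.3(c).

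LEMMA 2.1. *For $\varphi$ as above and every $\alpha$,*

$$
\mathbb E\Big(\xi_\alpha\int_0^T\varphi_k\,dw_k\Big)=\sum_{i,k}\sqrt{\alpha_i^k}\int_0^T\mathbb E\big(\xi_{\alpha^-(i,k)}\varphi_k(s)\big)\,m_i(s)\,ds. \tag{2.1}
$$

PROOF. Both sides are linear and continuous in $\varphi$. We may therefore assume that $X=\mathbb R$ and that $\varphi$ has one nonzero component, $\varphi_k(s)=\eta I(a<s\le b)$, with $\eta$ bounded and $\mathcal F_a^W$-measurable.

Put $\zeta=w_k(b)-w_k(a)$ and $c_i=(b-a)^{-1}\int_a^bm_i\,ds$. The Gaussian variables $\xi_{ik}-c_i\zeta$, $\xi_{il}$ ($l\ne k$) and $w_l(r)$ ($l\ge1$, $r\le a$) are uncorrelated with $\zeta$, hence jointly independent of it. Conditionally on these variables, $\eta$ is a constant and $\xi_\alpha$ is a polynomial $p(\zeta)$. Since $H_n'=nH_{n-1}$,

$$
p'(\zeta)=\sum_ic_i\sqrt{\alpha_i^k}\,\xi_{\alpha^-(i,k)} .
$$

The Gaussian identity $\mathbb E\,\zeta p(\zeta)=(b-a)\,\mathbb E\,p'(\zeta)$ now gives (2.1). $\square$

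**3. The propagator and the stochastic convolution.** Here we recall the notion of solution and prove the one estimate needed for stochastic convolutions.

Let $V\subset H\subset V'$ be a normal triple with duality $\langle\cdot,\cdot\rangle$. The operators $\mathcal A(t):V\to V'$ and $\mathcal M_k(t):V\to H$ are nonrandom, linear, bounded and strongly measurable in $t$, and $\sup_t\|\mathcal A(t)\|<\infty$. These are the usual conventions of the variational theory [14], on which [10] also relies. In this section we assume coercivity:

(A1) For some $\delta>0$ and $C_1\ge0$,

$$
\langle\mathcal A(t)v,v\rangle+\delta\|v\|_V^2\le C_1\|v\|_H^2,\qquad v\in V,\ 0\le t\le T .
$$

Following [10], a *Wiener Chaos solution* of (1.1) is a family of functions $u_\alpha\in L_2((0,T);V)$ that solves the *propagator*

$$
\begin{aligned}
u_\alpha(t)={}&u_0I(|\alpha|=0)+\int_0^t\big(\mathcal Au_\alpha+fI(|\alpha|=0)\big)\,ds\\
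&+\sum_{i,k}\sqrt{\alpha_i^k}\int_0^t\big(\mathcal M_ku_{\alpha^-(i,k)}+g_kI(|\alpha|=1)\big)m_i\,ds
\end{aligned}\tag{3.1}
$$

and satisfies $\sum_\alpha \tilde q^{\,2\alpha}\|u_\alpha\|^2_{L_1((0,T);V)}<\infty$ for some positive weights $\{\tilde q_k\}$. The coefficient with $|\alpha|=0$ is denoted by $u_{(0)}$.

Let $\mathbf Y$ be the Hilbert space of functions $y\in L_2((0,T);V)$ with $y'\in L_2((0,T);V')$. We use the following classical theorem of Lions ([8], Chapter 3; [15], Chapter III).

THEOREM 3.1. *The space $\mathbf Y$ is continuously embedded in $\mathbf C([0,T];H)$. For $y\in\mathbf Y$, the function $\|y\|_H^2$ is absolutely continuous, with derivative $2\langle y',y\rangle$. Under* (A1), *for every $x\in H$ and $F\in L_2((0,T);V')$, the problem $y'=\mathcal Ay+F$, $y(0)=x$ has exactly one solution in $\mathbf Y$.*

The theorem applies equally on any subinterval. By (A1), a solution satisfies $(\|y\|_H^2)'+\delta\|y\|_V^2\le2C_1\|y\|_H^2+\delta^{-1}\|F\|_{V'}^2$. Hence, for $s\le t$,

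$$
\|y(t)\|_H^2+\delta\int_s^t\|y\|_V^2\,dr\le e^{2C_1T}\Big(\|y(s)\|_H^2+\frac1\delta\int_s^t\|F\|_{V'}^2\,dr\Big). \tag{3.2}
$$

Write $P_{t,s}x$, $t\ge s$, for the solution with $F=0$ and $y(s)=x$. The next lemma extends this trajectory to the times before $s$.

LEMMA 3.2. *There are uniformly bounded linear operators $J_s:H\to\mathbf Y$, strongly continuous in $s\in[0,T]$, such that $(J_sx)(t)=P_{t,s}x$ for $t\ge s$.*

PROOF. Define $L_s:\mathbf Y\to L_2((0,T);V')\times H$ by

$$
L_sy=\big(y'-\operatorname{sign}(\cdot-s)\,\mathcal Ay,\ y(s)\big).
$$

The equation $L_sy=(F,x)$ consists of two initial value problems of the type in Theorem 3.1. One is for $y$ on $[s,T]$. The other is for $r\mapsto y(s-r)$ on $[0,s]$, with the operator $\mathcal A(s-r)$. The two solutions agree at time $s$, so they join into an element of $\mathbf Y$. Thus $L_s$ is invertible, and (3.2) and the equation bound $L_s^{-1}$ uniformly in $s$.

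For each $y$, the map $s\mapsto L_sy$ is continuous. The identity $L_s^{-1}-L_r^{-1}=L_s^{-1}(L_r-L_s)L_r^{-1}$ then shows that $L_s^{-1}$ is strongly continuous. Take $J_sx=L_s^{-1}(0,x)$. $\square$

In particular, $P_{t,s}x$ is jointly continuous in $(t,s,x)$ as an $H$-valued function. Since the Borel sets of $V$ are Borel in $H$, all the integrands below are measurable. For $F\in L_2((0,T);H)$, integrating the equation for $P_{t,s}F(s)$ with respect to $s$ gives Duhamel's formula: the solution with $y(0)=0$ is $y(t)=\int_0^tP_{t,s}F(s)\,ds$.

LEMMA 3.3. *Let $G\in L_2(\Omega\times(0,T);\ell_2(H))$ be predictable, and let*

$$
z(t)=\int_0^tP_{t,s}G_k(s)\,dw_k(s).
$$

*For almost every $t$, this integral converges in $V$. The process $z$ has a continuous $H$-valued version, and, with $C$ independent of $G$,*

$$
\mathbb E\sup_{t\le T}\|z(t)\|_H^2+\mathbb E\int_0^T\|z\|_V^2\,dt\le C\,\mathbb E\int_0^T\|G\|^2\,ds. \tag{3.3}
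$$

PROOF. Consider the continuous $\mathbf Y$-valued martingale

$$
N_t=\int_0^tJ_sG_k(s)\,dw_k(s).
$$

Evaluation at time $t$ is a bounded operator from $\mathbf Y$ to $H$, so $z(t)=N_t(t)$ almost surely. Because $\mathbf Y$ is embedded in $\mathbf C([0,T];H)$, the process $t\mapsto N_t(t)$ is continuous, and $\|N_t(t)\|_H\le C\|N_t\|_{\mathbf Y}$. Doob's inequality for $N$ bounds the first term in (3.3).

Next, by Tonelli's theorem and (3.2),

$$
\int_0^T\sum_k\mathbb E\int_0^t\|P_{t,s}G_k(s)\|_V^2\,ds\,dt\le\frac{e^{2C_1T}}{\delta}\,\mathbb E\int_0^T\|G\|^2\,ds .
$$

So the integral defining $z(t)$ converges in $V$ for almost every $t$. By the Itô isometry, the left-hand side is the second term in (3.3). $\square$

**4. The solution in weighted Wiener Chaos spaces.** We now state and prove the theorem. In addition to (A1), the hypotheses are these:

(A2) For some real $C_2$ and some positive weights $Q=\{q_k\}$,

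$$
2\langle\mathcal A(t)v,v\rangle+\sum_kq_k^2\|\mathcal M_k(t)v\|_H^2\le C_2\|v\|_H^2,\qquad v\in V,\ 0\le t\le T .
$$

(A3) The data are nonrandom, with $u_0\in H$, $f\in L_2((0,T);V')$ and $(q_kg_k)\in L_2((0,T);\ell_2(H))$.

THEOREM 4.1. *If* (A1)–(A3) *hold, then* (1.1) *has exactly one Wiener Chaos solution $u$. Moreover:*

(1) *Whenever $0<\gamma<1$,*

$$
u\in L_{2,\gamma Q}(\mathbb W;L_2((0,T);V))\cap L_{2,\gamma Q}(\mathbb W;\mathbf C([0,T];H)). \tag{4.1}
$$

(2) *Let $t\in[0,T]$ and $\overline{\mathcal M}_k=q_k\mathcal M_k$. For $n\ge1$,*

$$
\begin{aligned}
\sum_{|\alpha|=n}q^\alpha u_\alpha(t)\xi_\alpha=\int_0^t\!\int_0^{s_n}\!\!\cdots\!\int_0^{s_2}&P_{t,s_n}\overline{\mathcal M}_{k_n}(s_n)\cdots P_{s_2,s_1}\\
&\times\big(\overline{\mathcal M}_{k_1}u_{(0)}+q_{k_1}g_{k_1}\big)(s_1)\,dw_{k_1}(s_1)\cdots dw_{k_n}(s_n).
\end{aligned}\tag{4.2}
$$

*Also, $u(t)\in L_{2,Q}(\mathbb W;H)$ and*

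$$
\|u(t)\|^2_{L_{2,Q}(\mathbb W;H)}\le3e^{C_2t}\Big(\|u_0\|_H^2+\int_0^te^{-C_2s}\Big(C_f\|f(s)\|_{V'}^2+\sum_kq_k^2\|g_k(s)\|_H^2\Big)ds\Big), \tag{4.3}
$$

*where $C_f=2\delta^{-1}\exp\big(T\max(2C_1-C_2,0)\big)$.*

When $C_2\ge0$, we may drop the factor $e^{-C_2s}$ and replace $C_f$ by $2\delta^{-1}e^{2C_1T}$. This gives estimate (4.5) of [10], with a constant that depends only on $\delta$ and $C_1$ for the fixed horizon $T$. When $C_2\ge2C_1$, which can always be arranged by increasing $C_2$, the constant is $2/\delta$.

PROOF. *Step 1. Normalization and uniqueness.* The functions $e^{-C_2t/2}q^\alpha u_\alpha(t)$ solve the propagator with the operators $\mathcal A-C_2/2$ and $q_k\mathcal M_k$ and the free terms $e^{-C_2t/2}f$ and $e^{-C_2t/2}q_kg_k$. This substitution replaces $P_{t,s}$ by $e^{-C_2(t-s)/2}P_{t,s}$, $C_1$ by $\max(C_1-C_2/2,0)$, and $C_2$ by $0$. So it is enough to treat the case

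$$
q_k=1,\qquad C_2=0,\qquad C_f=2\delta^{-1}e^{2C_1T}.
$$

Write $\mathcal M=(\mathcal M_k)$ and $g=(g_k)$. By (A2), the operators $\mathcal M(t):V\to\ell_2(H)$ are uniformly bounded. By (A2) and Theorem 3.1, every solution of $y'=\mathcal Ay+F$ on $[s,t]$ satisfies

$$
\|y(t)\|_H^2+\int_s^t\|\mathcal My\|^2\,dr\le\|y(s)\|_H^2+2\int_s^t\langle F,y\rangle\,dr. \tag{4.4}
$$

By induction on $|\alpha|$, Theorem 3.1 shows that (3.1) has exactly one solution. For $|\alpha|\ge1$, Duhamel's formula gives

$$
u_\alpha(t)=\sum_{i,k}\sqrt{\alpha_i^k}\int_0^tP_{t,s}\big(\mathcal M_ku_{\alpha^-(i,k)}+g_kI(|\alpha|=1)\big)(s)\,m_i(s)\,ds. \tag{4.5}
$$

The summability required of a Wiener Chaos solution will follow from (4.1).

*Step 2. The recursion.* Put $v_0=u_{(0)}$ and $G^0=\mathcal Mv_0+g$. For $n\ge1$, define

$$
v_n(t)=\int_0^tP_{t,s}G_k^{n-1}(s)\,dw_k(s),\qquad G^n=\mathcal Mv_n. \tag{4.6}
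$$

By Lemma 3.3 and induction, each $G^n$ is predictable and $b_n(t)=\mathbb E\int_0^t\|G^n\|^2\,ds$ is finite. Unwinding (4.6) shows that $v_n(t)$ is the right-hand side of (4.2). The operators pass under the inner integrals because $P_{t,s}$ is bounded on $H$ and $x\mapsto\mathcal M(\cdot)P_{\cdot,s}x$ is bounded from $H$ to $L_2((s,T);\ell_2(H))$.

The Itô isometry, Tonelli's theorem and (4.4) with $F=0$ give

$$
\begin{aligned}
\mathbb E\|v_n(t)\|_H^2+b_n(t)
&=\sum_k\mathbb E\int_0^t\Big(\|P_{t,s}G_k^{n-1}(s)\|_H^2+\int_s^t\|\mathcal M(r)P_{r,s}G_k^{n-1}(s)\|^2\,dr\Big)ds\\
&\le b_{n-1}(t).
\end{aligned}\tag{4.7}
$$

Summing over $n$, we obtain

$$
\sum_{n\ge1}\mathbb E\|v_n(t)\|_H^2\le b_0(t),\qquad \sup_nb_n(T)\le b_0(T). \tag{4.8}
$$

*Step 3. The coefficients.* We claim that

$$
\mathbb E\big(v_n(t)\xi_\alpha\big)=u_\alpha(t)I(|\alpha|=n). \tag{4.9}
$$

This is clear for $n=0$. If it holds for $n-1$, then, for almost every $s$,

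$$
\mathbb E\big(G_k^{n-1}(s)\xi_\beta\big)=\big(\mathcal M_ku_\beta+g_kI(|\beta|=0)\big)(s)\,I(|\beta|=n-1).
$$

Apply Lemma 2.1 to $\varphi_k(s)=P_{t,s}G_k^{n-1}(s)I(s\le t)$. The result is the right-hand side of (4.5) if $|\alpha|=n$, and zero otherwise. This proves (4.9). By the Cameron–Martin theorem, $v_n(t)=\sum_{|\alpha|=n}u_\alpha(t)\xi_\alpha$, which is (4.2).

*Step 4. Summation.* By (3.3) and the second bound in (4.8), the sequence $v_n$ is bounded both in $L_2(\Omega;\mathbf C([0,T];H))$ and in $L_2(\Omega;L_2((0,T);V))$. For $0<\gamma<1$, the series $\sum_n\gamma^nv_n$ therefore converges absolutely in both spaces. By (4.9), the coefficients of its sum are $\gamma^{|\alpha|}u_\alpha$. This gives (4.1).

Next, use Parseval's identity, the first bound in (4.8), and (4.4) for $y=v_0$:

$$
\begin{aligned}
\sum_\alpha\|u_\alpha(t)\|_H^2&\le\|v_0(t)\|_H^2+2\int_0^t\|\mathcal Mv_0\|^2\,ds+2\int_0^t\|g\|^2\,ds\\
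&\le2\|u_0\|_H^2+4\int_0^t\langle f,v_0\rangle\,ds+2\int_0^t\|g\|^2\,ds .
\end{aligned}
$$

With $\kappa=\delta e^{-2C_1T}\le\delta$, estimate (3.2) yields

$$
4\int_0^t\langle f,v_0\rangle\,ds\le\kappa\int_0^t\|v_0\|_V^2\,ds+\frac4\kappa\int_0^t\|f\|_{V'}^2\,ds\le\|u_0\|_H^2+\frac5\kappa\int_0^t\|f\|_{V'}^2\,ds .
$$

Since $5/\kappa\le3C_f$, inequality (4.3) follows, and the proof is complete. $\square$

The solvability of strongly parabolic equations, which is the starting point of the proof in [10], now becomes a consequence.

COROLLARY 4.2. *Suppose that* (A3) *holds with $q_k=1$ and that, for some $\varepsilon>0$ and $C_0\in\mathbb R$,*

$$
2\langle\mathcal A(t)v,v\rangle+\|\mathcal M(t)v\|^2+\varepsilon\|v\|_V^2\le C_0\|v\|_H^2,\qquad v\in V,\ 0\le t\le T.
$$

*Then* (1.1) *has exactly one predictable solution in $L_2(\Omega\times(0,T);V)$. It equals $\sum_\alpha u_\alpha\xi_\alpha$ and belongs to $L_2(\Omega;\mathbf C([0,T];H))$.*

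PROOF. The hypothesis gives $\|\mathcal M(t)v\|^2\le K\|v\|_V^2$ for some $K>0$. Hence (A1)–(A3) hold with $q_k=q=(1+\varepsilon/K)^{1/2}>1$. Taking $\gamma=1/q$ in Step 4, we see that $\sum_\alpha u_\alpha\xi_\alpha$ is predictable and has the stated regularity. For any predictable $u\in L_2(\Omega\times(0,T);V)$, Lemma 2.1 shows that the Fourier coefficients of the two sides of (1.1) are the two sides of (3.1). So $u$ solves (1.1) if and only if its coefficients solve (3.1). $\square$

REMARK 4.3. In three places, the most literal reading of Theorem 4.1 in [10] is false, and the formulation above takes this into account. In the following examples, $V=H=\mathbb R$, $\mathcal M_k=0$, $q_k=1$, $u_0=0$, and all data not mentioned are zero.

(a) *If $C_2<0$, the factor $e^{-C_2s}$ in* (4.3) *cannot be dropped.* Take $\mathcal A=-1$, $C_2=-2$ and $g_1=1$. Then $\mathbb E|u(t)|^2=(1-e^{-2t})/2$, which exceeds $3te^{-2t}$ at $t=2$.

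(b) *In general, $C_f$ must depend on $T$.* Take $\mathcal A=0$, $\delta=C_1=1$, $C_2=0$ and $f=1$. Then $u(t)=t$, so $C_f\ge T/3$.

(c) *The second inclusion in* (4.1) *cannot be read as $\sum_\alpha\gamma^{2|\alpha|}q^{2\alpha}\sup_t\|u_\alpha(t)\|_H^2<\infty$.* Take $\mathcal A=0$, $g_1=1$, $T=1$, and let $\{m_i\}$ be the Haar basis. Then $u=w_1$, and its nonzero coefficients are the functions $\int_0^tm_i\,ds$. Each of the $2^j$ Haar functions of level $j$ contributes $\gamma^22^{-j-2}$ to the sum, which therefore diverges.
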